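\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ax}{Ax}

\begin{document}

\title[$\Z^n$-free groups are CAT(0): a short proof]
{A short proof that $\Z^n$-free groups are CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by induction on $n$ that every finitely generated $\Z^n$-free group is the fundamental group of a compact, geometrically coherent, locally CAT(0) space. This gives the theorem of Bumagin and Kharlampovich without the theory of regular length functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{defn}
Give $\Z^n$ the right lexicographic order. A group is $\Z^n$-\emph{free} if it has a free Lyndon length function with values in $\Z^n$ or, equivalently, if it acts freely on a $\Z^n$-tree (see Section~\ref{sec:prelim}).
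\end{defn}

The subject goes back to the length functions of Lyndon~\cite{Lyndon} and the $\Lambda$-trees of Morgan and Shalen~\cite{MS}; the standard reference is~\cite{Chiswell}. Bass~\cite{Bass} showed that a $\Z^n$-free group splits over abelian subgroups, with $\Z^{n-1}$-free vertex groups. Limit groups are the best known examples, and Alibegovi\'c and Bestvina~\cite{AB} proved that they are CAT(0). For this purpose they introduced \emph{geometrically coherent} spaces, whose covers with finitely generated fundamental group have large compact locally CAT(0) cores (Definition~\ref{defn:coherent}).

Bumagin and Kharlampovich~\cite{BK} extended that result to finitely generated $\Z^n$-free groups, and stated geometric coherence for those with a regular length function. Their argument rests on the structure theorem for regular length functions~\cite{KMRS} and on the embedding of an arbitrary finitely generated $\Z^n$-free group in a regular one~\cite{KMS}. It then adjusts the generators and constructs a weighted word metric. We use none of these steps, and regularity plays no role.

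\begin{thm}\label{thm:main}
Every finitely generated $\Z^n$-free group $G$ is the fundamental group of a compact, geometrically coherent, locally CAT(0) space. In particular, $G$ acts properly discontinuously and cocompactly by isometries on a CAT(0) space, and every finitely generated subgroup of $G$ is finitely presented.
\end{thm}

As in~\cite{BK}, known results on relative hyperbolicity then give the following.

\begin{thm}\label{thm:flats}
The CAT(0) space in Theorem~\ref{thm:main} has isolated flats.
\end{thm}

To glue CAT(0) spaces according to Bass's splitting, one needs each edge group to act on isometric flats in the two adjacent vertex spaces. Equality of word lengths does not by itself ensure this, because geodesics cross flat cylinders diagonally. We control the CAT(0) metric directly, by strengthening the induction hypothesis. A finite subset of a segment of the tree is a copy of a finite subset of $\Z^n$, and so has a convex hull in $\R^n$. We prove that, for a suitable Euclidean norm, any finitely many such polytopes can be realized isometrically in the CAT(0) space (Theorem~\ref{thm:realize}). The inductive step cuts each polytope into slabs and projects them, along a single vector, to polytopes in the vertex trees.

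The description of edge stabilizers in Lemma~\ref{lem:edge} is due to Bass~\cite{Bass}, and the construction of cores in Theorem~\ref{thm:gluing} is that of Alibegovi\'c and Bestvina~\cite{AB}. We prove both in the form needed here. Our projection replaces an infinite length by a large finite one, as do the weights in~\cite{BK}. Enlarging a space in order to shorten chosen geodesics is an idea that also appears, for negatively curved $2$-complexes, in the work of Brown~\cite{Brown}. Beyond this, the proof of Theorem~\ref{thm:main} uses only textbook facts about trees and CAT(0) spaces.

\medskip

Section~\ref{sec:prelim} recalls these facts and introduces flat maps. Section~\ref{sec:structure} describes the splitting and the projection. Section~\ref{sec:gluing} carries out the induction.

\section{Length functions and flat maps}\label{sec:prelim}

\subsection{Free actions on trees}
We write $x=(x_1,\dots,x_n)$ and identify $\Z^{n-1}$ and $\R^{n-1}$ with the subgroups $x_n=0$ of $\Z^n$ and $\R^n$. The ordered group $\Z^n$ carries the $\Z^n$-valued metric $|x-y|=\max\{x-y,y-x\}$. An isometry between two of its subsets has the form $x\mapsto\pm x+c$.

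A \emph{segment} in a $\Z^n$-metric space is an isometric image of an interval of $\Z^n$. The space is a \emph{$\Z^n$-tree} if any two points are joined by a segment, two segments with a common endpoint intersect in a segment, and their union is a segment when they have only that endpoint in common. A \emph{subtree} is a nonempty subset that contains the segment between any two of its points. An isometric action of $G$ is \emph{free} if $g^2$ fixes no point for $g\neq1$.

A \emph{free Lyndon length function} is a map $l\colon G\to\Z^n$ such that $l(1)=0$, $l(g)=l(g^{-1})\geq 0$, and $l(g^2)>l(g)$ for $g\ne1$, and such that the quantities $c(g,h)=\frac12(l(g)+l(h)-l(g^{-1}h))$ lie in $\Z^n$ and satisfy $c(g,h)\geq\min\{c(g,k),c(k,h)\}$. By Chiswell's construction, such a function has the form $l(g)=d(x,gx)$ for a free action on a $\Z^n$-tree. We work with the action from now on.

This construction and the following facts about a $\Z^n$-tree $T$ can be found in~\cite[Chapters 2 and 3]{Chiswell}; see also~\cite[Section 2]{Guirardel}.

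\begin{enumerate}
\item[(T1)] We have $[x,y]\subset[x,z]\cup[z,y]$. Moreover, $z\in[x,y]$ if and only if $d(x,z)+d(z,y)=d(x,y)$.
\item[(T2)] If $G$ acts freely on $T$, every $g\neq1$ has an \emph{axis} $\Ax(g)$. This is a $g$-invariant subtree, isometric to an order-convex subset of $\Z^n$, along which $g$ translates by an amount $\ell(g)>0$. We have $\Ax(hgh^{-1})=h\Ax(g)$ and
\[
d(x,g^2x)=2d(x,\Ax(g))+2\ell(g)\qquad(x\in T).
\]
\item[(T3)] The classes of the equivalence relation $d(x,y)\in\Z^{n-1}$ are $\Z^{n-1}$-trees $T_v$, indexed by the vertices $v$ of a simplicial tree $S$. The distance in $S$ between the classes of $x$ and $y$ is the last coordinate of $d(x,y)$.
\end{enumerate}

We write $G_v$ and $G_e$ for vertex and edge stabilizers, and we need one standard fact from Bass--Serre theory.

\begin{lem}\label{lem:fg}
Let a finitely generated group $G$ act without inversions on a simplicial tree, with finitely generated edge stabilizers. Every finite subgraph lies in an invariant subtree with finite quotient, and the vertex stabilizers of this subtree are finitely generated.
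\end{lem}

\begin{proof}
Take the union of the translates of a finite subtree that contains the subgraph, a vertex, and the images of that vertex under the generators. Write the generators as words in the resulting finite graph of groups. Let $G_v'\leq G_v$ be generated by the adjacent edge groups and the letters from $G_v$ that occur. The graph of groups with vertex groups $G'_v$ still generates $G$, so $G_v'=G_v$ by the normal form theorem.
\end{proof}

\subsection{Flat maps}
Our reference for CAT(0) spaces is~\cite{BH}. The symbol $\conv$ always denotes the usual convex hull in $\R^n$.

\begin{defn}\textbf{(Charts and flat maps)}
Let $D$ be a nonempty subset of $\Z^n$. A \emph{chart} in a $\Z^n$-tree $T$ is a map $\sigma\colon D\to T$ that preserves $\Z^n$-valued distances. It is \emph{finite} if $D$ is finite. Given a Euclidean norm on $\R^n$, a map from $D$ to a CAT(0) space is \emph{flat} if it extends to an isometric embedding of $\conv D$.
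\end{defn}

In a CAT(0) space geodesics are unique, and local geodesics are geodesics~\cite[II.1.4]{BH}. This has two immediate consequences.

\begin{enumerate}
\item[(F1)] The extension of a flat map to $\conv D$ is unique. Its image lies in every convex set that contains the image of $D$.
\item[(F2)] A map from a convex subset of $\R^n$ to a CAT(0) space is an isometric embedding if it is one near each point.
\end{enumerate}

For a periodic set, flatness can be tested on a finite subset.

\begin{lem}\label{lem:periodic}
Let $\Omega=P+A$, where $P\subset\Z^n$ is finite and nonempty and $A\leq\Z^n$ is a subgroup. Then $\conv\Omega$ is closed and $A$-cocompact, and there is a finite set $Q\subset\Omega$ with the following property. For any Euclidean norm and any isometric action of $A$ on a CAT(0) space $X$, an equivariant map $\phi\colon\Omega\to X$ that is flat on $Q$ extends to an equivariant isometric embedding of $\conv\Omega$.
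\end{lem}

\begin{proof}
The set $C=\conv\Omega$ equals $\conv P+\operatorname{span}A$, so it is closed and $A$-cocompact. Choose a finite set $A_0\subset A$ containing $0$, so large that $C_0=\conv(P+A_0)$ contains a neighbourhood in $C$ of a compact set whose translates cover $C$. Put $Q_0=P+A_0$. Let $Q$ be the union of the finitely many sets $Q_0+a$, $a\in A$, for which $C_0+a$ meets $C_0$.

If $\phi$ is flat on $Q$, it is flat on every translate of $Q$ and of $Q_0$. When $C_0+a$ meets $C_0+b$, both $Q_0+a$ and $Q_0+b$ lie in $Q+a$. By (F1), the extensions of $\phi$ to $C_0+a$ and $C_0+b$ therefore agree on the overlap. Together these extensions give an equivariant map $C\to X$ that extends $\phi$, and (F2) applies to it.
\end{proof}

\section{Structure of free actions on $\Z^n$-trees}\label{sec:structure}

In this section $n\geq2$, the group $G$ acts freely on a $\Z^n$-tree $T$, and $S$ is the simplicial tree of (T3). Thus $G$ acts on $S$, and $G_v$ acts freely on $T_v$. A subtree of $T$ \emph{crosses} an edge $e=vw$ of $S$ if it meets both $T_v$ and $T_w$.

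\subsection{Edge stabilizers}

\begin{lem}\label{lem:edge}
The action of $G$ on $S$ has no inversions, and for each edge $e=vw$ the following hold.
\begin{enumerate}
\item If two subtrees cross $e$, then so does their intersection.
\item There is a $G_e$-invariant subtree $L_e$ that crosses $e$ and is isometric to an order-convex subset of $\Z^n$. The group $G_e$ acts on $L_e$ by translations, and this identifies $G_e$ with a subgroup of $\Z^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $g\neq1$ and $g^2$ fixes $v$, and take $x\in T_v$. By (T2), both $d(x,\Ax(g))$ and $\ell(g)$ lie in $\Z^{n-1}$. So $\Ax(g)$ meets $T_v$, and $g$ fixes $v$. It follows that there are no inversions, and that the axis of every nontrivial element of $G_e$ crosses $e$.

(1) Let $x,x'\in T_v$ and $y,y'\in T_w$. Since $[x,y]\subset[x,x']\cup[x',y']\cup[y',y]$, the segment $[x',y']$ contains every point of $[x,y]$ that is farther than $d(x,x')$ from $x$ and farther than $d(y,y')$ from $y$. As $n\geq2$, there are such points in both $T_v$ and $T_w$.

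(2) If $G_e=1$, take any segment that crosses $e$. Otherwise let $a,b\in G_e$ be nontrivial. By (1), their axes share a segment $[x,y]$ with $x\in T_v$ and $y\in T_w$. Let $p\in[x,y]$ be the point at distance $\ell(a)+\ell(b)$ from $x$. It is farther than this from $y$, so $abp=bap$. Hence $ab=ba$, and $G_e$ is abelian. It therefore preserves $L_e=\Ax(a)$. Since the action is free, no element acts on $L_e$ as a reflection, and only the identity acts trivially. The translation vectors lie in $\Z^{n-1}$ because $G_e$ fixes $v$.
\end{proof}

We choose the subtrees $L_e$ so that $L_{ge}=gL_e$ for all $g\in G$.

\subsection{Projecting a chart}\label{sec:project}
For a positive integer $R$, put
\[
u=(0,\dots,0,-6R,1),\qquad \pi(x)=x-x_nu .
\]
Thus $\pi\colon\R^n\to\R^{n-1}$ is the projection along $u$. A \emph{$u$-pair} over the edge $e=vw$ consists of a point of $L_e\cap T_v$ and a point of $L_e\cap T_w$ at distance $u$ from each other. These are the pairs that will face each other across the cylinder over $e$.

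Let $\sigma\colon D\to T$ be a finite chart. Translate $D$ so that $\min D=0$, and put $m=\max D$ and $k=m_n$. By (T1), $\sigma$ extends to an isometry from $[0,m]$ onto a segment of $T$. This segment lies over a geodesic $v_0,\dots,v_k$ of $S$, with $\sigma(x)\in T_{v_j}$ when $x_n=j$. Write $e_j=v_jv_{j+1}$.

\begin{lem}\label{lem:key}\textbf{(Key Lemma)}
For every sufficiently large $R$ there are finite nonempty sets $B_0,\dots,B_{k-1}\subset\Z^{n-1}$ with the following properties, where $B_{-1}=B_k=\emptyset$ and $D_j=\pi(D)\cup B_{j-1}\cup B_j$.
\begin{enumerate}
\item For $0\leq j\leq k$, the formula $\sigma_j(z)=\sigma(z+ju)$ defines a finite chart $\sigma_j\colon D_j\to T_{v_j}$.
\item For $z\in B_j$, the points $\sigma_j(z)$ and $\sigma_{j+1}(z)$ form a $u$-pair over $e_j$.
\item If $x\in\conv D$ and $j+\frac13\leq x_n\leq j+\frac23$, then $\pi(x)\in\conv B_j$.
\end{enumerate}
\end{lem}

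\begin{proof}
By Lemma~\ref{lem:edge}(1), for $0\le j<k$ there are $p_j,q_j\in[0,m]$, with last coordinates $j$ and $j+1$, such that $\sigma([p_j,q_j])\subset L_{e_j}$. Let $R$ exceed the absolute values of all coordinates of these points and of the points of $D$. Then $y\in\Z^n$ lies in $[p_j,q_j]$ whenever
\begin{equation}\label{e:far}
y_n=j\ \text{ and }\ y_{n-1}\geq R,\qquad\text{or}\qquad y_n=j+1\ \text{ and }\ y_{n-1}\leq -R.
\end{equation}
Let $B_j$ be the set of lattice points in the box
\[
[-R,R]^{n-2}\times[(6j+1)R,(6j+5)R].
\]
For $z\in B_j$, both $z+ju$ and $z+(j+1)u$ satisfy~\eqref{e:far}. This gives (2).

Let $x\in D$. The point $\pi(x)+ju=x+(j-x_n)u$ equals $x$ if $j=x_n$. By~\eqref{e:far}, it lies in $[p_j,q_j]$ if $j<x_n$, and in $[p_{j-1},q_{j-1}]$ if $j>x_n$. Hence $D_j+ju\subset[0,m]$, which gives (1).

Finally, all coordinates of a point $x\in\conv D$ lie in $[-R,R]$, and $\pi(x)=(x_1,\dots,x_{n-2},x_{n-1}+6Rx_n)$. This gives (3).
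\end{proof}

\section{Gluing CAT(0) spaces}\label{sec:gluing}

\subsection{Cores}

\begin{defn}\label{defn:coherent}\textbf{(Geometric coherence \cite{AB})}
Let $Y$ be a connected locally CAT(0) space. A \emph{core} of a connected cover $Y'$ of $Y$ is a compact connected subspace that is locally CAT(0) in its induced length metric and whose inclusion is an isomorphism on fundamental groups. We call $Y$ \emph{geometrically coherent} if, whenever $\pi_1(Y')$ is finitely generated, each compact subset of $Y'$ lies in a core.
\end{defn}

We work in the universal cover. A \emph{$G$-model} is a proper CAT(0) space $X$ with a free, proper, cocompact isometric action of $G$. For $H\leq G$, an \emph{$H$-core} is an $H$-invariant subset $Z\subset X$ that is an $H$-model in its induced length metric. The model $X$ is \emph{coherent} if, for every finitely generated $H\leq G$, each compact subset of $X$ lies in an $H$-core. In that case $X/G$ is compact and geometrically coherent: its connected covers are the spaces $X/H$, and $Z/H$ is a core of $X/H$.

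\begin{lem}\label{lem:abelian}
Let $X$ be a model for a finitely generated free abelian group $A$, and let $H\leq A$. Each compact subset of $X$ lies in a closed convex $H$-core. In particular, $X$ is coherent.
\end{lem}

\begin{proof}
By the Flat Torus Theorem~\cite[II.7.1]{BH}, $H$ acts cocompactly on an isometrically embedded Euclidean space in $X$, which is a point if $H=1$. Its closed metric neighbourhoods are convex and $H$-cocompact, and they exhaust $X$.
\end{proof}

Let $G$ act without inversions and with finite quotient on a simplicial tree $S$ whose edges have a common length. A \emph{tree of models} consists of a $G_v$-model $X_v$ for each vertex, a $G_e$-model $X_e$ for each edge, and an isometric embedding $X_e\to X_v$ for each endpoint $v$ of $e$, all given $G$-equivariantly. Its \emph{realization} $X$ is obtained by attaching the metric products $X_e\times e$ to the spaces $X_v$ along these embeddings. We call the $X_v$ and the $X_e\times e$ the \emph{pieces} of $X$. There is a natural projection $X\to S$.

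\begin{thm}\label{thm:gluing}
Let $X$ be the realization of a tree of models.
\begin{enumerate}
\item The space $X$ is a $G$-model. The pieces embed isometrically, and the preimage of a connected subset of $S$ is convex.
\item If every $G_e$ is finitely generated free abelian and every $X_v$ is coherent, then $X$ is coherent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is the construction of~\cite[II.11.18]{BH}. Two CAT(0) spaces glued along isometric complete convex subsets form a CAT(0) space in which both are convex~\cite[II.11.1]{BH}. Applying this over finite subtrees of $S$ shows that $X$ is CAT(0) and gives the claims about pieces and preimages. The action is cocompact because there are finitely many orbits of pieces, each cocompact under its stabilizer. It is free and proper because an element that moves a given point little enough preserves the vertex or open edge below that point. Finally, a length space with a proper cocompact isometric action is proper~\cite[I.3.7, I.8.4]{BH}.

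(2) Let $H\leq G$ be finitely generated and let $K\subset X$ be compact. Then $K$ lies in a finite union of sets $K_v\subset X_v$ and $K_e\times e\subset X_e\times e$ with $K_v,K_e$ compact. Indeed, the translates of one such union cover $X$, and only finitely many of them meet $K$. By Lemma~\ref{lem:fg}, the vertices and edges involved lie in an $H$-invariant subtree $S'$ with finite quotient, and the stabilizers $H_v$ of its vertices are finitely generated.

For the edges of $S'$, use Lemma~\ref{lem:abelian} to choose closed convex $H_e$-cores $Z_e\subset X_e$ containing the sets $K_e$. For the vertices of $S'$, choose $H_v$-cores $Z_v\subset X_v$ containing the sets $K_v$ and all the adjacent $Z_e$. This is possible because the adjacent $Z_e$ lie in the $H_v$-orbit of a compact set. Make all choices $H$-equivariantly.

Since $Z_e$ is convex in $X_v$, it embeds isometrically in $Z_v$. So we have a tree of models for $H$. Its realization $Z\subset X$ contains $K$, and is an $H$-model by (1). The metric of this realization is the length metric induced from $X$. Indeed, a path in $Z$ that leaves $X_v$ and returns does so through a single $Z_e$, and the excursion can be replaced by a geodesic in $Z_e$ without increasing the length.
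\end{proof}

\subsection{The induction}
We state the result for several actions at once, because all vertex groups will have to use the same norm.

\begin{thm}\label{thm:realize}
Suppose we are given finitely many free actions of finitely generated groups on $\Z^n$-trees, and finitely many finite charts in each tree. Then there is a Euclidean norm on $\R^n$ with the following property. For each of the actions $(G,T)$ there are a coherent $G$-model $X$ and an equivariant map $f\colon T\to X$ such that $f\circ\sigma$ is flat for every given chart $\sigma$ in $T$.
\end{thm}

\begin{proof}
Since $G$ acts freely on $T$, an equivariant map defined on an invariant subset extends to all of $T$. So it is enough to define $f$ on an invariant subset containing the images of the charts.

If $n=1$, then $T$ is the vertex set of a simplicial tree. Let $X$ be an invariant subtree with finite quotient that contains the images of the charts, let $f$ be the inclusion on its vertices, and use the usual norm. The model $X$ is coherent by Theorem~\ref{thm:gluing}, with points as vertex and edge spaces.

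Let $n\geq2$. We describe the construction for one action. It is performed for all of them together, with the same integer $R$ and a single application of the induction hypothesis. By Lemmas~\ref{lem:edge} and~\ref{lem:fg}, the charts lie over an invariant subtree $S_0\subset S$ with finite quotient and finitely generated vertex stabilizers. All vertices and edges below are those of $S_0$. After adding some two-point charts, we may assume that each orbit of edges contains an edge crossed by the segment of a chart.

\smallskip
\emph{Step 1: charts in the vertex trees.}
Choose $R$ so that Lemma~\ref{lem:key} applies to every given chart. We obtain finitely many charts $\sigma_j$ and, by part (2) of that lemma, finitely many $u$-pairs. Call these pairs and their $G$-translates \emph{marked}.

Let $e=vw$ range over representatives of the orbits of edges. Identify $L_e$ with a subset of $\Z^n$ so that the last coordinate is $0$ on $L_e\cap T_v$ and $1$ on $L_e\cap T_w$. The marked pairs over $e$ form finitely many $G_e$-orbits, and there is at least one. They are therefore the pairs
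\[
\{z,\,z+u\},\qquad z\in\Omega_e=P_e+G_e,
\]
for some finite nonempty $P_e\subset\Z^{n-1}$. The maps $\alpha_e(z)=z$ and $\beta_e(z)=z+u$ are $G_e$-equivariant charts from $\Omega_e$ to $T_v$ and to $T_w$. Let $Q_e\subset\Omega_e$ be the finite set given by Lemma~\ref{lem:periodic}.

\smallskip
\emph{Step 2: the vertex spaces.}
Apply the induction hypothesis to the actions $(G_v,T_v)$, one for each orbit of vertices. As charts, use all the $\sigma_j$, $\alpha_e|_{Q_e}$ and $\beta_e|_{Q_e}$, each translated into the chosen vertex tree. We obtain a norm on $\R^{n-1}$, coherent $G_v$-models $X_v$ and equivariant maps $f_v\colon T_v\to X_v$. Transport these to the other vertices by $G$. Extend the norm to $\R^n$ by
\begin{equation}\label{e:norm}
\|x\|^2=\|\pi(x)\|^2+x_n^2 .
\end{equation}

By Lemma~\ref{lem:periodic}, the maps $f_v\circ\alpha_e$ and $f_w\circ\beta_e$ extend to $G_e$-equivariant isometric embeddings of $C_e=\conv\Omega_e$. Using them, we regard the $G_e$-model $C_e$ as a convex subset of both $X_v$ and $X_w$, and we transport it to the other edges by $G$. By construction, the two points of a marked pair over any edge $e$ are sent to the same point of $C_e$.

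For a given chart $\sigma$, let $F_j\colon\conv D_j\to X_{v_j}$ be the isometric embedding that extends $f_{v_j}\circ\sigma_j$. By Lemma~\ref{lem:key}(2), $F_j$ and $F_{j+1}$ send each point of $B_j$ to the same point of $C_{e_j}$. So (F1) gives
\begin{equation}\label{e:match}
F_j(z)=F_{j+1}(z)\in C_{e_j}\qquad\text{for all }z\in\conv B_j .
\end{equation}

\smallskip
\emph{Step 3: the space $X$.}
For an endpoint $v$ of $e$, let $N_{e,v}$ be the closed $r$-neighbourhood of $C_e$ in $X_v$. It is convex and is a $G_e$-model, coherent by Lemma~\ref{lem:abelian}. There are finitely many maps $F_j$, each with compact image. We can therefore fix $r$ so that the image of $F_j$ lies in $N_{e,v_j}$ whenever $e$ is $e_{j-1}$ or $e_j$.

Identify each edge $e=vw$ with $[0,1]$ and cut it into thirds. Over these thirds place
\[
N_{e,v}\times[0,\tfrac13],\qquad C_e\times[\tfrac13,\tfrac23],\qquad N_{e,w}\times[\tfrac23,1].
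\]
The two new vertices carry $N_{e,v}$ and $N_{e,w}$, the old vertices carry the spaces $X_v$, and all attaching maps are inclusions. This is a tree of models. By Theorem~\ref{thm:gluing}, its realization $X$ is a coherent $G$-model. Let $f$ be equal to $f_v$ on each $T_v$.

\smallskip
\emph{Step 4: flatness.}
Let $\sigma\colon D\to T$ be a given chart, and identify the geodesic $v_0,\dots,v_k$ with the real interval $[0,k]$. Define $F\colon\conv D\to X$ by
\[
F(x)=\bigl(F_j(\pi(x)),\,x_n\bigr)\qquad\text{when }|x_n-j|<\tfrac23 .
\]
Here $\pi(x)\in\conv D_j$, since $\pi(D)\subset D_j$. Over an outer third of an edge, the formula gives a point of $X$ by the choice of $r$. Over a middle third it gives a point of $X$, and the two available values of $j$ give the same point, by Lemma~\ref{lem:key}(3) and~\eqref{e:match}. If $x\in D$ and $x_n=j$, then $F(x)=f(\sigma(\pi(x)+ju))=f(\sigma(x))$. So $F$ extends $f\circ\sigma$.

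By~\eqref{e:norm}, $F$ is isometric on the part of $\conv D$ over each third of an edge. Hence $F$ is $1$-Lipschitz. For the reverse inequality, let $\Sigma$ be the open ball of radius $\frac23$ about $v_j$ in $S_0$, and let $Y$ be its preimage in $X$. The set $Y$ is convex. It also has a natural inclusion into $X_{v_j}\times\Sigma$, which is isometric on each piece and therefore $1$-Lipschitz. Thus, if $x,y\in\conv D$ both have last coordinate in $(j-\frac23,j+\frac23)$, then
\[
d(F(x),F(y))^2\geq\|\pi(x)-\pi(y)\|^2+(x_n-y_n)^2=\|x-y\|^2 .
\]
These open slabs cover $\conv D$, so $F$ is an isometric embedding by (F2).
\end{proof}

\begin{rem}
For $g\neq1$ and $p\in\Ax(g)$, consider the chart that sends $0,\ell(g),2\ell(g)$ to $p,gp,g^2p$. Flatness on this chart puts $f(p)$ on an axis of $g$ in $X$. So, for any finitely many elements $g$, one can arrange that the translation length of $g$ in $X$ is exactly $\|\ell(g)\|$.
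\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realize} to a free action of $G$ on a $\Z^n$-tree. It gives a coherent $G$-model $X$, and $X/G$ is the required space. Every finitely generated subgroup of $G$ acts properly and cocompactly on a core, and so is finitely presented~\cite[III.$\Gamma$.1.1]{BH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
By extension of scalars, $G$ acts freely on an $\R^n$-tree. Guirardel's structure theorem~\cite{Guirardel} and Dahmani's combination theorem~\cite{Dahmani} show that a finitely generated group with such an action is hyperbolic relative to its maximal noncyclic abelian subgroups, and that these are finitely generated. By Hruska and Kleiner~\cite[Theorem 1.2.1]{HK}, if a group is hyperbolic relative to virtually abelian subgroups of rank at least two, then every CAT(0) space on which it acts properly and cocompactly by isometries has isolated flats.
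\end{proof}

\end{document}
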